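\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\nr}{\Vert}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dv}{div}
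\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Eshelby's conjecture in anisotropic media]{Eshelby's conjecture in generic anisotropic media: \\ rigidity and stability via integral identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eshelby conjectured that ellipsoids are the only inclusions in which every uniform eigenstrain produces a uniform strain. In three dimensions this is known for isotropic media and for special anisotropic ones. We prove it for every cubic and every transversely isotropic medium and, in each class of lower symmetry, the triclinic one included, for all elasticity tensors outside a proper algebraic subset. The inclusion is not required to have any regularity. The proof rests on two integral identities, one of which also gives a linear stability estimate.
\end{abstract}

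\keywords{Eshelby's conjecture, anisotropic elasticity, overdetermined problems, ellipsoids, integral identities, stability}
\subjclass{Primary 35N25, 74E10; Secondary 35B35, 74B05}

\maketitle

\raggedbottom

\section{Introduction}

Much of the micromechanics of solids is built on a discovery of J.~D.~Eshelby \cite{Es1}. Let $\RR^3$ be filled by a homogeneous elastic medium, whose elasticity tensor $\sC$ satisfies $\sC_{ijkl}=\sC_{jikl}=\sC_{klij}$ and is positive definite on symmetric matrices. Suppose that a bounded domain $\Om$, with characteristic function $\chi$, undergoes a constant eigenstrain $\varepsilon^*$, and set $\si=\sC\,\varepsilon^*$. The resulting displacement $u^\si$ is the solution, decaying at infinity and with $\na u^\si\in L^2(\RR^3)$, of
\begin{equation}
\label{eshelby1}
\dv\{\sC\,e(u^\si)-\chi\,\si\}=0 \ \mbox{ in } \ \RR^3,
\end{equation}
where $e(u)$ is the symmetric part of $\na u$. If $\Om$ is an ellipsoid then, whatever $\sC$ is (see \cite{Mu}),
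\begin{equation}
\label{eshelby2}
e(u^\si) \mbox{ is constant in } \Om \mbox{ for every symmetric matrix } \si.
\end{equation}
In 1961 Eshelby \cite{Es2} asserted that no other shape behaves in this way. The claim that the overdetermined problem \eqref{eshelby1}--\eqref{eshelby2} is solvable only for ellipsoids is called the (weak) {\it Eshelby conjecture}. There is also a strong form, with a single $\si$, which we do not consider.

The two-dimensional problem was solved in \cite{Se}, \cite{RS} for isotropic media and in \cite{XZGW} for anisotropic ones. In three dimensions, the conjecture was proved for isotropic media by Kang and Milton \cite{KM} and by Liu \cite{Li}; see also \cite{ACK}. These authors show that the Newtonian potential of $\Om$ is a quadratic polynomial in $\Om$, a property that characterizes ellipsoids by the theorem of Dive \cite{Di} and Nikliborc \cite{Ni} (see also \cite{DF}). Kindred questions for neutral inclusions are studied in \cite{KLS}, \cite{EFJ}.

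For anisotropic media in $\RR^3$, the closest work we know is that of Yuan, Huang and Wang \cite{YHW}. They prove versions of the conjecture under cubic, transversely isotropic, orthotropic or monoclinic symmetry, by selecting elastic constants and eigenstrains that lead back to a Newtonian potential. To our knowledge, the conjecture has remained open for a given tensor in general position. The obstacle is that such a medium has no scalar second order equation attached to it, so that the maximum principle is not available.

We get around this by borrowing the strategy that Magnanini and Poggesi \cite{MP} applied to Serrin's problem and to the Soap Bubble Theorem, in the wake of Weinberger \cite{We} and Reilly \cite{Re}. One subtracts from the relevant potential a polynomial $q$, and looks for an identity of Pohozaev type with two features. Its left-hand side is a weighted integral of a non-negative deficit, that vanishes only for the expected shape. Its right-hand side pairs the deviation from the overdetermined condition with a quantity that the deficit controls. Rigidity is then read off the identity, and stability follows from Poincar\'e inequalities and an absorption argument, that goes back to Feldman \cite{Fe}.

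Our results are expressed in terms of the {\it acoustic tensor}
$$
K(\xi)_{ik}=\sum_{j,l}\sC_{ijkl}\,\xi_j\,\xi_l,
$$
a symmetric $3\times 3$ matrix of quadratic forms, that is positive definite for real $\xi\ne0$. In Theorem \ref{thm:eshelby} we prove that {\it Eshelby's conjecture is true, for arbitrary bounded domains, as soon as one of the following conditions holds}:
\begin{enumerate}[(A)]
\item the $2\times2$ minors of $K$ have at most four common zeros in the complex projective plane, counted with multiplicity;
\item the sextic $\det K$ is reducible over $\RR$;
\item $\De\log\det K$ has non-negative mean on every great circle of the unit sphere.
\end{enumerate}
For a generic tensor the minors have no common zeros at all. Thus (Corollary \ref{cor:classes}) the conjecture holds for an open and dense set of tensors, of full measure, in each of the eight symmetry classes of linear elasticity, and without exception for cubic and transversely isotropic media.

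We do not settle the conjecture for tensors that violate (A), (B) and (C) at once. For those, as for all the others, we show in Theorem \ref{thm:affine} that ellipsoids are the only domains in which affine eigenstrains produce affine strains.

To describe the identities, put the origin at the barycenter of $\Om$ and set
\begin{equation}
\label{def-Q}
Q=\frac{5}{|\Om|}\int_\Om x\otimes x\,dx, \qquad E=\{x\in\RR^3: Q^{-1}x\cdot x<1\}.
\end{equation}
With $D=x\cdot\na$ and $\De_Q=\sum Q_{ij}\pa_i\pa_j$, we introduce the operators
\begin{equation}
\label{def-L-P}
\cL=D(D+3)-\De_Q, \qquad \cP=(D-1)(D-4)-\De_Q.
\end{equation}
The distribution $\cL\chi$ vanishes exactly when $\Om$ is an ellipsoid. If $g$ is an even symbol, homogeneous of degree $-4$, $w$ is the corresponding potential of $\Om$, and $h=w-q$ for a suitable quartic polynomial $q$, then
\begin{equation}
\label{identity-1}
\frac1{(2\pi)^3}\int_{\RR^3} g\,|\wh{\cL\chi}|^2\,d\xi=\int_\Om \cL\cP h\,dx.
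\end{equation}
The second identity concerns the field $V$ generated by $\Om$ through a central force with angular density $k$. It reads
\begin{equation}
\label{identity-2}
\int_{\Sp^2}k(v)\,(Q^{-1}v\cdot v)\,\delta(v)\,dS_v=\int_\Om Q^{-1}x\cdot(V_0-V)\,dx,
\end{equation}
where $V_0$ is any affine field with unit divergence, and $\delta(v)\ge0$ measures how far the sections of $\Om$ by lines parallel to $v$ are from being segments bisected by a plane.

Condition (A) allows us to find a weight $g\ge0$ for which \eqref{eshelby2} forces $h=0$. Under (B) or (C) we find a weight $k\ge0$ for which \eqref{eshelby2} forces $V$ to be affine. For constant $k$, \eqref{identity-2} gives a short proof of the theorem of Dive and Nikliborc, which we therefore do not need to assume.

The right-hand side of \eqref{identity-1} is the pairing of $\cL\chi$ with $\cP h$, and the first factor can be absorbed on the left. In this way, for generic and for isotropic tensors, we obtain in Theorem \ref{thm:stability} the estimates
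\begin{equation}
\label{stability}
\nr\chi-\chi_E\nr_{\dot H^{-1}(\RR^3)}\le C\,\eta \quad\mbox{ and }\quad |\Om\,\triangle\,E|\le C\,\eta^{2/3},
\end{equation}
where $\eta$ is the $L^2$-deviation of the strains from constants. The linear rate in the former is optimal.

Section \ref{sec:identities} contains the proofs of \eqref{identity-1} and \eqref{identity-2}, and makes no reference to elasticity. In Section \ref{sec:rigidity} we construct the weights and deduce the rigidity results. The estimates \eqref{stability} are proved in Section \ref{sec:stability}.

\section{Identities for ellipsoids}
\label{sec:identities}

Throughout the paper, $\Om\subset\RR^3$ is a non-empty, bounded, connected open set with barycenter at the origin, and $Q$, $E$, $\cL$, $\cP$ are given by \eqref{def-Q} and \eqref{def-L-P}. By saying that {\it $\Om$ is an ellipsoid} we mean that $\chi=\chi_E$ almost everywhere; for a Lipschitz domain this is the same as $\Om=E$.

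We set $\wh f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and denote by $m[f]$ the inverse Fourier transform of $m\wh f$. The Fourier transform turns $D$ into $-(\Theta+3)$, where $\Theta=\xi\cdot\na_\xi$, so that
\begin{equation}
\label{L-fourier}
\wh{\cL f}=\Theta(\Theta+3)\wh f+(Q\xi\cdot\xi)\,\wh f.
\end{equation}
Observe that $\cL f=\dv\{(x\otimes x-Q)\na f\}$, and hence $\cL$ is formally self-adjoint. Operators of this kind are familiar from the theory of orthogonal polynomials on the ball.

\begin{lem}
\label{lem:L}
We have that
\begin{enumerate}[(i)]
\item $\int_\Om\cL p\,dx=0$ for every polynomial $p$ of degree at most $2$;
\item $\cL\chi_E=0$;
\item if $\cL\chi=0$, then $\Om$ is an ellipsoid.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (i) follows from \eqref{def-Q}, since $\cL1=0$, $\cL x_i=4x_i$ and $\cL(x_ix_j)=10\,x_ix_j-2Q_{ij}$.

The normal $\nu$ to $\pa E$ is parallel to $Q^{-1}x$, so $(x\otimes x-Q)\nu=0$ on $\pa E$. Hence $\int_E\cL\varphi\,dx=0$ for every test function $\varphi$, which is (ii).

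If $\cL\chi=0$, let $f=\chi-c\,\chi_E$ with $c=|\Om|/|E|$. Then $\wh f$ is entire, $\wh f(0)=0$, and the right-hand side of \eqref{L-fourier} vanishes. If $\wh f$ had a non-zero Taylor term $F_j$ of lowest degree $j\ge1$, we would get $j(j+3)F_j=0$. Thus $f=0$, and $c=1$ because $\chi$ only takes the values $0$ and $1$.
\end{proof}

Let $g\in C^\infty(\RR^3\setminus\{0\})$ be real, even and homogeneous of degree $-4$. We define the potential
\begin{equation}
\label{def-w}
w(x)=\frac1{(2\pi)^3}\int_{\RR^3}g(\xi)\,\wh\chi(\xi)\,(e^{ix\cdot\xi}-1-i\,x\cdot\xi)\,d\xi.
\end{equation}
Since $\wh\chi\in L^2\cap L^\infty$, the function $w$ is of class $C^2$ and $\pa^\al w=((i\xi)^\al g)[\chi]$ for $2\le|\al|\le4$. Its derivatives of order $3$ and $4$ belong to $L^2(\RR^3)$. We let $q$ be the unique polynomial of degree at most $4$ such that
\begin{equation}
\label{def-h}
h=w-q \quad\mbox{ satisfies }\quad \int_\Om\pa^\al h\,dx=0 \ \mbox{ for } \ |\al|\le4.
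\end{equation}

\begin{thm}[Identity for potentials of order four]
\label{thm:identity-1}
With $g$ and $h$ as above, identity \eqref{identity-1} holds:
$$
\frac1{(2\pi)^3}\int_{\RR^3} g\,|\wh{\cL\chi}|^2\,d\xi=\int_\Om \cL\cP h\,dx.
$$
Consequently, if $g\ge0$, $g\not\equiv0$ and $\na^4w$ is constant in $\Om$, then $\Om$ is an ellipsoid.
\end{thm}

\begin{proof}
Let $b=\wh{\cL\chi}$. This is an entire function and, by Lemma \ref{lem:L} (i), $b=O(|\xi|^3)$ at the origin. All derivatives of $\wh\chi$ are in $L^2(\RR^3)$, so \eqref{L-fourier} gives $(1+|\xi|^2)^{-1}b\in L^2(\RR^3)$. It follows that $g\,b$ is the Fourier transform of a real function $\psi\in H^2(\RR^3)$, and Plancherel's theorem gives
\begin{equation}
\label{plancherel}
\frac1{(2\pi)^3}\int_{\RR^3}g\,|b|^2\,d\xi=\langle\cL\chi,\psi\rangle=\int_\Om\cL\psi\,dx.
\end{equation}

We claim that $\psi-\cP w$ is affine. The symbol $m=-\xi_i\xi_j\,g$ is locally integrable and homogeneous of degree $-2$. Hence $(\Theta+2)(mF)=m\,\Theta F$ in the sense of distributions, for every smooth $F$. Since
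$$
\pa_i\pa_j\cP w=\{(D+1)(D-2)-\De_Q\}\,m[\chi],
$$
the Fourier transform of $\pa_i\pa_j\cP w$ is
$$
\{(\Theta+2)(\Theta+5)+Q\xi\cdot\xi\}(m\,\wh\chi)=m\,\{\Theta(\Theta+3)+Q\xi\cdot\xi\}\,\wh\chi=m\,b.
$$
This is also the Fourier transform of $\pa_i\pa_j\psi$, and the claim is proved.

Next, $q$ has no terms of degree $3$. Indeed, if $|\al|=3$, then $\pa^\al q$ is affine and the origin is the barycenter of $\Om$, so that
$$
|\Om|\,\pa^\al q(0)=\int_\Om\pa^\al w\,dx=\frac1{(2\pi)^3}\int_{\RR^3}(i\xi)^\al\,g\,|\wh\chi|^2\,d\xi=0,
$$
the last integrand being odd. Since $D-4$ annihilates the terms of degree $4$, the degree of $\cP q$ is at most $2$. Thus $\psi-\cP h$ is a polynomial of degree at most $2$, and \eqref{identity-1} follows from \eqref{plancherel} and Lemma \ref{lem:L} (i).

If $\na^4w$ is constant in the connected set $\Om$, then $h=0$ in $\Om$. If also $g\ge0$, by \eqref{identity-1} the entire function $b$ vanishes on the non-empty open set $\{g>0\}$. So $b\equiv0$, and Lemma \ref{lem:L} (iii) applies.
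\end{proof}

We turn to the second identity. Let $k$ be an even continuous function on $\Sp^2$ with integral $1$, and set
\begin{equation}
\label{def-V}
V(x)=\int_\Om k\Bigl(\frac{x-y}{|x-y|}\Bigr)\,\frac{x-y}{|x-y|^3}\,dy.
\end{equation}
For $v\in\Sp^2$ we define
$$
\tau_v(x)=\frac12\int_\RR\operatorname{sgn}(t)\,\chi(x-tv)\,dt, \qquad \la_v(x)=\frac{Q^{-1}v\cdot x}{Q^{-1}v\cdot v},
$$
and
$$
\delta(v)=\int_\Om\la_v\,(\la_v-\tau_v)\,dx.
$$
Polar coordinates and the evenness of $k$ give
\begin{equation}
\label{V-chords}
V=\int_{\Sp^2}k(v)\,\tau_v\,v\,dS_v.
\end{equation}
As $v\cdot\na\tau_v=\chi$, we see that $\dv V=\chi$. The last step of the next proof is a form of the classical Bertrand--Brunn characterization of ellipsoids by the midpoints of parallel chords (see \cite{So}).

\begin{thm}[Identity for central fields]
\label{thm:identity-2}
For every affine vector field $V_0$ with $\dv V_0=1$, identity \eqref{identity-2} holds:
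$$
\int_{\Sp^2}k(v)\,(Q^{-1}v\cdot v)\,\delta(v)\,dS_v=\int_\Om Q^{-1}x\cdot(V_0-V)\,dx.
$$
Moreover,
\begin{equation}
\label{delta-positive}
\delta(v)\ge\int_\Om(\la_v-\tau_v)^2\,dx \ \mbox{ for every } \ v\in\Sp^2.
\end{equation}
Consequently, if $k\ge0$ and $V$ is affine in $\Om$, then $\Om$ is an ellipsoid.
\end{thm}

\begin{proof}
By \eqref{def-Q}, for every $v\in\Sp^2$ we have
$$
(Q^{-1}v\cdot v)\int_\Om\la_v^2\,dx=\frac{|\Om|}5=\int_\Om Q^{-1}x\cdot V_0\,dx,
$$
while \eqref{V-chords} gives
$$
\int_{\Sp^2}k(v)\,(Q^{-1}v\cdot v)\int_\Om\la_v\,\tau_v\,dx\,dS_v=\int_\Om Q^{-1}x\cdot V\,dx.
$$
We integrate the first formula against $k$ and subtract the second to get \eqref{identity-2}.

On a line parallel to $v$, we use $s=\la_v$ as arc length, call $A\subset\RR$ the section of $\Om$, and write $\tau(s)$ for $\tau_v$. Then $\tau'=\chi_A$, and $\tau$ runs from $-|A|/2$ to $|A|/2$. In particular $\int_A\tau\,ds=\int_\RR\tau\tau'ds=0$. Pick $s_0$ with $\tau(s_0)=0$. The functions $\tau$ and $s-\tau-s_0$ are non-decreasing and vanish at $s_0$, so that
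$$
\int_A\tau\,(s-\tau)\,ds=\int_A\tau\,(s-\tau-s_0)\,ds\ge0.
$$
Since $s(s-\tau)=(s-\tau)^2+\tau(s-\tau)$, an integration over all the lines gives \eqref{delta-positive}.

If $V$ is affine in $\Om$, we can choose $V_0=V$ there. If also $k\ge0$, we find that $\tau_v=\la_v$ a.e.\ in $\Om$, for a.e.\ $v$ in the non-empty open set $U=\{k>0\}$. For such a $v$ and almost every line parallel to it, $|s|\le|A|/2$ a.e.\ in $A$. That is, up to a null set, $A$ is an interval centered at $s=0$. Hence $\chi$ is invariant under $x\mapsto x-2\la_v(x)\,v$ and, by continuity, this is true for all $v\in U$.

After a linear change of variables we may suppose that $Q=I$. Then $\chi$ is invariant under the orthogonal reflections along all the directions close to some $v_0$. Their products include all small rotations about the axes orthogonal to $v_0$, and these generate $SO(3)$. So $\chi$ is radial. As almost all its sections in some direction are intervals, $\chi$ is the characteristic function of a ball, and this ball is $E$ by \eqref{def-Q}.
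\end{proof}

\section{Rigidity for Eshelby's problem}
\label{sec:rigidity}

\subsection{Notations}
We write $\adj K=(\det K)\,K^{-1}$; its entries are, up to sign, the $2\times2$ minors of $K$. They generate a sheaf of ideals $\cI$ in the structure sheaf $\cO$ of the complex projective plane $\PP^2$, with zero set
$$
\cZ=\{\zeta\in\PP^2:\operatorname{rank}K(\zeta)\le1\}.
$$
The multiplicity of an isolated point $\zeta\in\cZ$ is $\dim_\CC\cO_\zeta/\cI_\zeta$. Since $K(\xi)$ is positive definite for real $\xi\ne0$, the set $\cZ$ has no real points. For the same reason, every real factor of $\det K$ has even degree, and every real quadratic factor is definite.

We denote by $\cM$ the complex linear span of the symbols
$$
\xi_j\,\xi_l\,(K^{-1})_{ik}(\xi), \quad i,j,k,l=1,2,3.
$$
Setting $\Phi=K^{-1}[\chi]$ and taking Fourier transforms in \eqref{eshelby1}, we get
\begin{equation}
\label{u-Phi}
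u^\si_i=-\sum_{k,l}\si_{kl}\,\pa_l\Phi_{ik}.
\end{equation}

\subsection{Some properties of the acoustic tensor}

The first lemma explains the role of $\cM$. The other two tell us which symbols it contains.

\begin{lem}
\label{lem:multipliers}
If \eqref{eshelby2} holds, then the entries of $\Phi$ are polynomials of degree at most $2$ in $\Om$. Hence $m[\chi]$ is constant in $\Om$ for every $m\in\cM$.
\end{lem}

\begin{proof}
Every vector field $y$ satisfies
\begin{equation}
\label{strain-formula}
\pa_j\pa_l\,y_k=\pa_j\,e(y)_{lk}+\pa_l\,e(y)_{jk}-\pa_k\,e(y)_{jl}.
\end{equation}
So, if $e(y)$ is a polynomial of degree at most $n$ in $\Om$, then $y$ is one of degree at most $n+1$. Thus each $u^\si$ is affine in $\Om$. By \eqref{u-Phi}, this means that $e(y)$ is affine for each row $y$ of $\Phi$, and we apply \eqref{strain-formula} again. Finally, $m[\chi]$ is a linear combination of the entries of $\na^2\Phi$.
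\end{proof}

The complex in the next proof is J\'ozefiak's \cite{Jo}. The idea of working with a complex that is exact only off a small set is taken from \cite{GLP}.

\begin{lem}
\label{lem:sextics}
Suppose that $\cZ$ is finite or empty. If a form $f$ of degree $6$ belongs to $\cI_\zeta$ at every $\zeta\in\cZ$, then $f/\det K\in\cM$.
\end{lem}

\begin{proof}
Let $\mathrm{Skew}$, $\mathfrak{sl}$ and $\mathrm{Sym}$ be the spaces of skew-symmetric, trace-free and symmetric complex $3\times3$ matrices. Consider the maps of sheaves on $\PP^2$
$$
\mathrm{Skew}\otimes\cO(-2)\xrightarrow{\ \al\ }\mathfrak{sl}\otimes\cO\xrightarrow{\ \be\ }\mathrm{Sym}\otimes\cO(2)\xrightarrow{\ \ga\ }\cI(6),
$$
$$
\al(W)=KW, \qquad \be(A)=AK+KA^T, \qquad \ga(S)=\tr(S\adj K).
$$
We have $\be\al=0$ and $\ga\be(A)=2\det K\,\tr A=0$, and $\ga$ is onto by the definition of $\cI$.

This complex is exact on the fiber over any $\zeta\notin\cZ$. To check this, we may replace $K(\zeta)$ by a congruent matrix, and so assume that it is $I$ or $\operatorname{diag}(1,1,0)$. In both cases $\al$ is injective. Also, the image of $\be$ and the kernel of $\ga$ are the same $5$-dimensional space, namely $\{\tr S=0\}$ or $\{S_{33}=0\}$, respectively. Hence $\ker\be$ has dimension $8-5=3$, and equals $\im\al$.

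Therefore the sheaves $\ker\be/\im\al$ and $\ker\ga/\im\be$ have finite support, and no cohomology in positive degree. On $\PP^2$ we have $H^2(\cO(-2))=0$ and $H^1(\cO)=0$, and $H^3$ of any coherent sheaf vanishes. The long exact sequences then give, one after the other,
$$
H^2(\im\al)=0, \quad H^2(\ker\be)=0, \quad H^1(\im\be)=0, \quad H^1(\ker\ga)=0.
$$
Hence $\ga$ is onto on global sections. Since $f$ is a global section of $\cI(6)$, there is a symmetric matrix $S$ of quadratic forms such that $f=\tr(S\adj K)$. Thus $f/\det K=\tr(SK^{-1})\in\cM$.
\end{proof}

\begin{lem}
\label{lem:reducible}
If $\det K$ is reducible over $\RR$, there is a positive definite quadratic form $p$ such that $\xi_j\xi_l/p\in\cM$ for all $j$ and $l$.
\end{lem}

\begin{proof}
Suppose first that $\cZ$ is finite or empty. Real factors of $\det K$ have even degree, so $\det K=p\,r$ with $p$ a positive definite quadratic form. By Lemma \ref{lem:sextics} with $f=\xi_j\xi_l\,r$, it is enough to show that $r\in\cI_\zeta$ for every $\zeta$. This is clear if $p(\zeta)\ne0$, since $\det K\in\cI_\zeta$.

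If $p(\zeta)=0$, then $\cO_\zeta/(p)$ is a discrete valuation ring, because the conic $\{p=0\}$ is smooth. Over this ring $K$ is singular, so it has a null vector one of whose components is a unit. By lifting it, we find $y,y'\in\cO_\zeta^3$ such that $Ky=p\,y'$ and a component of $y$ is a unit. We multiply by $\adj K$ and cancel $p$, to get $r\,y=(\adj K)\,y'$. Hence $r\in\cI_\zeta$.

Suppose now that $\cZ$ is infinite. Then the entries of $\adj K$ have a common real irreducible factor $p$. Since $p^3$ divides $\det(\adj K)=(\det K)^2$, we have $\det K=p^2p_1$. It follows that $p$ and $p_1$ are definite quadratic forms, and we can take $p>0$.

We parametrize the conic $\{p=0\}$ by three independent binary quadratic forms. On the conic, $K$ becomes a symmetric matrix of binary quartics, of rank at most $1$. By unique factorization, it is either zero or equal to $\kappa\,y\,y^T$, where $\kappa$ is a binary form, $y$ is a vector of binary forms of equal degree, and $\deg\kappa+2\deg y=4$.

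If that matrix is zero, or the components of $y$ are linearly dependent, there is $c\in\CC^3\setminus\{0\}$ such that $Kc$ vanishes on the conic. Then $Kc=p\,c'$ with $c'$ constant, that is, $K^{-1}c'=c/p$, and we are done.

Otherwise $\deg y=2$, and $\kappa$ is a constant that we absorb into $y$. Hence
$$
K=p\,A+y\,y^T, \qquad y=T\xi,
$$
for constant complex matrices $A$ and $T$, with $A$ symmetric and $T$ invertible. Taking determinants gives $p_1=p\det A+y^T(\adj A)\,y$. Since $p_1$ has rank $3$, the matrix $A$ must be invertible. With $p_2=p+y^TA^{-1}y$, we compute that
$$
AK^{-1}A=\frac{p_2\,A-y\,y^T}{p\,p_2}.
$$
The entries of the numerator have no common zero in $\PP^2$, because $y\,y^T$ has rank $1$, whereas $p_2A$ has rank $0$ or $3$. Three generic linear combinations of them then form a regular sequence of quadrics. The quotient of $\CC[\xi]$ by these has Hilbert series $(1+t)^3$, so the ideal they generate contains every quartic form. In particular it contains $\xi_j\xi_l\,p_2$, and hence $\xi_j\xi_l/p\in\cM$.
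\end{proof}

\subsection{Eshelby's conjecture}

We can now feed the identities of Section \ref{sec:identities} with the appropriate weights.

\begin{thm}[Rigidity]
\label{thm:eshelby}
Let $\sC$ be a positive definite elasticity tensor that satisfies at least one of the conditions {\rm(A)}, {\rm(B)}, {\rm(C)}, and let $\Om\subset\RR^3$ be a bounded connected open set.

Then \eqref{eshelby2} holds if and only if $\Om$ is an ellipsoid.
\end{thm}

\begin{proof}
That ellipsoids satisfy \eqref{eshelby2} is Eshelby's theorem (see \cite{Mu}). Conversely, assume \eqref{eshelby2}.

{\it Case} (A). The points of $\cZ$ come in pairs of distinct conjugate points, of equal multiplicity. Choose one point from each pair. Their multiplicities add up to at most $2$, while linear forms make up a space of dimension $3$. Hence there is a complex linear form $\ell\ne0$ that belongs to $\cI_\zeta$ at each chosen point. The form $\bar\ell$, with conjugate coefficients, does so at the remaining points of $\cZ$. Set
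$$
g=\frac{\ell\,\bar\ell}{\det K}.
$$
On $\RR^3\setminus\{0\}$ this function is smooth, even, homogeneous of degree $-4$, non-negative and not identically zero. By Lemma \ref{lem:sextics}, $\xi^\al g\in\cM$ for $|\al|=4$. So $\na^4w$ is constant in $\Om$ by Lemma \ref{lem:multipliers}, and Theorem \ref{thm:identity-1} applies.

{\it Case} (B). Let $p(\xi)=P\xi\cdot\xi$, with $P$ symmetric, be the form given by Lemma \ref{lem:reducible}, and let $V=(-iP\xi/p)[\chi]$. By Lemma \ref{lem:multipliers}, $V$ is affine in $\Om$. A linear change of variables in the Newtonian field shows that $V$ has the form \eqref{def-V}, with
$$
k(v)=\frac1{4\pi\,(\det P)^{1/2}\,(P^{-1}v\cdot v)^{3/2}}>0.
$$
Thus Theorem \ref{thm:identity-2} applies.

{\it Case} (C). Let $Y=\frac16\na\log\det K$ and $V=(-iY)[\chi]$. Since
$$
6\,\xi_j\,Y_l=\xi_j\tr(K^{-1}\pa_lK)\in\cM,
$$
the field $V$ is affine in $\Om$. We have $V=G*\chi$, where $G$, the inverse Fourier transform of $-iY$, is real, odd, homogeneous of degree $-2$ and smooth off the origin. As $Y$ is a gradient, $z\times G(z)=0$. Hence $G(z)=k(z/|z|)\,z/|z|^3$ with $k$ even and smooth. Euler's relation $\xi\cdot Y=1$ says that $\dv G$ is the Dirac mass, so $k$ has integral $1$.

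To compute $k$, notice that $z\cdot G(z)=k(z/|z|)/|z|$ is the inverse Fourier transform of $\dv Y$. For a smooth even symbol, homogeneous of degree $-2$, polar coordinates show that the value of the inverse transform at $v\in\Sp^2$ is $1/(8\pi^2)$ times the integral of the symbol over the great circle orthogonal to $v$. Therefore
$$
k(v)=\frac1{48\pi^2}\int_{\Sp^2\cap v^\perp}\De\log\det K\,ds\ge0,
$$
and we conclude once more by Theorem \ref{thm:identity-2}.
\end{proof}

Elasticity tensors fall into eight symmetry classes \cite{FV}. Once the axes are fixed, each class corresponds to the linear space of the tensors that are invariant under a certain group of rotations.

\begin{cor}[The symmetry classes]
\label{cor:classes}
Eshelby's conjecture is true
\begin{enumerate}[(i)]
\item for every isotropic, transversely isotropic or cubic tensor;
\item for every tetragonal, trigonal, orthotropic, monoclinic or triclinic tensor outside a proper algebraic subset of the corresponding linear space.
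\end{enumerate}
In {\rm(ii)}, the algebraic subset can be taken to be that of the tensors with $\cZ\ne\emptyset$.
\end{cor}

\begin{proof}
We use Voigt's notation. If $\sC$ is transversely isotropic about the third axis, or isotropic, then $(-\xi_2,\xi_1,0)$ is an eigenvector of $K$ with eigenvalue $C_{66}(\xi_1^2+\xi_2^2)+C_{44}\,\xi_3^2$. This form divides $\det K$, so (B) holds.

If $\sC$ is cubic, then
$$
K_{ij}=(C_{44}\,\xi\cdot\xi+a\,\xi_i^2)\,\delta_{ij}+b\,\xi_i\xi_j, \quad a=C_{11}-C_{12}-2C_{44}, \quad b=C_{12}+C_{44}.
$$
If $a=0$, the tensor is isotropic, and if $b=0$, then $K$ is diagonal; in both cases (B) holds. We claim that $\cZ=\emptyset$ if $ab\ne0$. Suppose that $\zeta\in\cZ$. Since $\zeta$ is not real, at most one of its coordinates vanishes.

If none does, the relation $K_{11}K_{23}=K_{12}K_{13}$ and its permutations give $C_{44}\,\zeta\cdot\zeta+a\,\zeta_i^2=0$ for each $i$. So the numbers $\zeta_i^2$ coincide and $\zeta$ is a real point, which is impossible.

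If, say, $\zeta_3=0$, then $K_{12}\ne0$ and $K_{12}K_{33}=K_{13}K_{23}=0$, whence $\zeta\cdot\zeta=0$. But then
$$
K_{11}K_{22}-K_{12}^2=a\,(a+2b)\,\zeta_1^2\zeta_2^2\ne0,
$$
because $a+2b=C_{11}+C_{12}>0$. This proves the claim, and (i).

By elimination theory, the tensors with $\cZ\ne\emptyset$ form an algebraic set. Each of the five groups in (ii) is contained in the rotation group of a cube. So each of the five linear spaces contains a cubic tensor with $ab\ne0$, and is not contained in that set.
\end{proof}

\begin{rem}[Inhomogeneities]
The conjecture is often stated for a domain filled by a second material $\sC'$, with $\sC'-\sC$ invertible. One then assumes that each uniform remote strain $e_0$ produces a constant strain $e_1$ in $\Om$. In this case the perturbation of the displacement is $u^\si$, with $\si=(\sC-\sC')\,e_1$. If $e_1=0$, then $u^\si=0$, and hence $e_0=0$. So the linear map $e_0\mapsto\si$ is onto and \eqref{eshelby2} holds. Theorem \ref{thm:eshelby} thus covers this formulation too.
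\end{rem}

In an ellipsoid, polynomial eigenstrains produce polynomial strains of no higher degree \cite{AB}. A first order version of \eqref{identity-1} gives a converse that is valid in every medium.

\begin{thm}[Affine eigenstrains]
\label{thm:affine}
Let $\sC$ be any positive definite elasticity tensor. Suppose that the solution of \eqref{eshelby1} has an affine strain in $\Om$ whenever $\si$ is an affine function of $x$ with values in the symmetric matrices. Then $\Om$ is an ellipsoid.
\end{thm}

\begin{proof}
As in Lemma \ref{lem:multipliers}, for every affine function $f$ the entries of $K^{-1}[f\chi]$ are polynomials of degree at most $3$ in $\Om$. Let $W$ be a real skew-symmetric matrix, and let $X=QWx$. Then $\dv X=0$ and, by \eqref{def-Q}, $\int_\Om X\cdot\na p\,dx=0$ for every polynomial $p$ of degree at most $2$.

Set $m=\tr K^{-1}>0$. The function
$$
\psi=m[X\cdot\na\chi]=\sum_j\pa_j\,m[X_j\chi]
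$$
belongs to $H^1(\RR^3)$, and is a polynomial of degree at most $2$ in $\Om$. Hence
$$
\frac1{(2\pi)^3}\int_{\RR^3}m\,|\wh{X\cdot\na\chi}|^2\,d\xi=-\int_\Om X\cdot\na\psi\,dx=0.
$$
So $X\cdot\na\chi=0$ for every $W$, which means that $\chi$ is a function of $Q^{-1}x\cdot x$. Since $\Om$ is open and connected, up to a null set it is either an ellipsoid or a shell $E_1\setminus\overline{E_0}$ between two homothetic ellipsoids.

In the latter case, $\Phi_0=K^{-1}[\chi_{E_0}]=K^{-1}[\chi_{E_1}]-K^{-1}[\chi]$ is a polynomial in $\Om$. Now, $\Phi_0$ is analytic outside $\overline{E_0}$, where it solves a homogeneous elliptic system with constant coefficients, and it tends to $0$ at infinity. Thus it has compact support. This is impossible, since its Fourier transform is unbounded near the origin.
\end{proof}

\begin{rem}[What is left]
Theorem \ref{thm:eshelby} misses a tensor only if three things happen together: $\det K$ is irreducible, $\cZ$ is finite with total multiplicity at least six, and $\De\log\det K$ has negative mean on some great circle. The last requirement keeps $\sC$ outside a neighborhood of the isotropic tensors, for which $\De\log\det K=6/|\xi|^2$. We do not claim that such tensors do not exist; for them we only have Theorem \ref{thm:affine}.
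\end{rem}

\section{Stability for Eshelby's problem}
\label{sec:stability}

In this section $\Om$ is a Lipschitz domain with diameter $d_\Om$, that contains a ball of radius $r_\Om$. We write $f_\Om$ for the mean of $f$ on $\Om$. We fix a constant $\Lambda$ such that the Poincar\'e and Korn inequalities
$$
\nr f-f_\Om\nr_{2,\Om}\le\Lambda\,\nr\na f\nr_{2,\Om}, \qquad \nr\na y-(\na y)_\Om\nr_{2,\Om}\le\Lambda\,\nr e(y)-e(y)_\Om\nr_{2,\Om}
$$
hold, and there is an extension operator $H^2(\Om)\to H^2(\RR^3)$ of norm at most $\Lambda$. The deviation from \eqref{eshelby2} is measured by
$$
\eta=\max_{|\si|=1}\nr e(u^\si)-e(u^\si)_\Om\nr_{2,\Om},
$$
and we use the norms $\nr f\nr_{\dot H^{-s}}^2=(2\pi)^{-3}\int_{\RR^3}|\xi|^{-2s}|\wh f|^2d\xi$.

The following inequality converts the deficit in \eqref{identity-1} into a distance from $E$.

\begin{lem}[Hardy-type inequality]
\label{lem:hardy}
Let $f$ be bounded, compactly supported and with zero integral. If $Q_{\min}$ is the least eigenvalue of $Q$, then
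$$
Q_{\min}\,\nr f\nr_{\dot H^{-1}}^2\le\frac12\,\nr\cL f\nr_{\dot H^{-2}}^2.
$$
\end{lem}

\begin{proof}
For $\theta\in\Sp^2$, let $F(r)=\wh f(r\theta)$, $B(r)=r^{-1}\wh{\cL f}(r\theta)$ and $a=Q\theta\cdot\theta$. By \eqref{L-fourier},
$$
B=r\,F''+4\,F'+a\,r\,F.
$$
We have $F(0)=0$ and, for almost every $\theta$, the functions $rF$, $rF'$, $rF''$ are in $L^2(0,\infty)$. So we can integrate by parts with no boundary terms, and obtain
$$
\operatorname{Re}\int_0^\infty B\,\Bigl(\overline{F'}+\frac{\overline F}r\Bigr)dr=\int_0^\infty\Bigl\{\frac52\,|F'|^2+2\,\frac{|F|^2}{r^2}+\frac a2\,|F|^2\Bigr\}dr.
$$
The integrand on the left has modulus at most $\frac52|F'|^2+2|F|^2/r^2+(\frac1{10}+\frac18)|B|^2$. Hence $a\int_0^\infty|F|^2dr\le\frac12\int_0^\infty|B|^2dr$, and it remains to integrate in $\theta$.
\end{proof}

\begin{thm}[Stability]
\label{thm:stability}
Suppose that $\cZ=\emptyset$, or that $\sC$ is isotropic. Then \eqref{stability} holds:
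$$
\nr\chi-\chi_E\nr_{\dot H^{-1}}\le C\,\eta \quad\mbox{ and }\quad |\Om\,\triangle\,E|\le C\,\eta^{2/3},
$$
with a constant $C$ that only depends on $\sC$, $d_\Om$, $r_\Om$ and $\Lambda$.
\end{thm}

\begin{proof}
We first choose an even symbol $g$, homogeneous of degree $-4$ and positive on $\Sp^2$, such that $\xi^\al g\in\cM$ for $|\al|=4$. If $\cZ=\emptyset$, by Lemma \ref{lem:sextics} we can take $g=|\xi|^2/\det K$. If $\sC$ is isotropic, $K^{-1}$ is a multiple of $|\xi|^{-2}I-\ga\,|\xi|^{-4}\,\xi\otimes\xi$ with $0<\ga<1$. Taking the trace shows that $\xi_j\xi_l/|\xi|^2\in\cM$, and then that $g=|\xi|^{-4}$ will do.

We apply Korn's inequality to $u^\si$ and then, in view of \eqref{u-Phi}, to the rows of $\pa_j\Phi$. This gives $\nr\na^2\Phi-(\na^2\Phi)_\Om\nr_{2,\Om}\le C\eta$. The entries of $\na^4w$ are fixed linear combinations of those of $\na^2\Phi$. So, by \eqref{def-h} and four applications of Poincar\'e's inequality,
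$$
\nr h\nr_{H^4(\Om)}\le C\,\eta.
$$
Hence $\cP h|_\Om$ has an extension $\psi$ with $\nr\psi\nr_{H^2(\RR^3)}\le C\eta$. Identity \eqref{identity-1} now gives
$$
\Bigl(\min_{\Sp^2}g\Bigr)\,\nr\cL\chi\nr_{\dot H^{-2}}^2\le\int_\Om\cL\psi\,dx=\langle\cL\chi,\psi\rangle\le C\,\eta\,\nr\cL\chi\nr_{\dot H^{-2}},
$$
that is, $\nr\cL\chi\nr_{\dot H^{-2}}\le C\eta$.

The eigenvalues of $Q$ lie between $r_\Om^5/d_\Om^3$ and $5\,d_\Om^2$. With $c=|\Om|/|E|$, Lemma \ref{lem:L} (ii) and Lemma \ref{lem:hardy} then yield
\begin{equation}
\label{almost}
\nr\chi-c\,\chi_E\nr_{\dot H^{-1}}\le C\,\eta.
\end{equation}

Next, we estimate $c$. The mean of $Q^{-1}x\cdot x$ on $\Om$ is $3/5$. Among the sets of measure $|\Om|$, that mean is least for $c^{1/3}E$, where it equals $3\,c^{2/3}/5$. So $c\le1$. If $\varphi\ge0$ is a fixed bump function supported in a ball of radius $r_\Om$ contained in $\Om$, \eqref{almost} gives
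$$
(1-c)\int_{\RR^3}\varphi\,dx\le\int_{\RR^3}(\chi-c\,\chi_E)\,\varphi\,dx\le C\,\eta.
$$
Thus $0\le1-c\le C\eta$. Since $\nr\chi_E\nr_{\dot H^{-1}}\le C$, the first estimate follows from \eqref{almost}.

For the second, let $\rho=(Q^{-1}x\cdot x)^{1/2}$ and $0<s\le1$. We truncate $(\rho-1)/s$ at the levels $\pm1$, and multiply it by a fixed cut-off function, equal to $1$ on $\Om\cup E$. The resulting function $\varphi_s$ satisfies $\nr\na\varphi_s\nr_2\le C\,s^{-1/2}$. Also, $(\chi-\chi_E)\,\varphi_s$ is non-negative, and equals $1$ at the points of $\Om\,\triangle\,E$ where $|\rho-1|\ge s$. Hence
$$
|\Om\,\triangle\,E|\le C\,s+\int_{\RR^3}(\chi-\chi_E)\,\varphi_s\,dx\le C\,(s+\eta\,s^{-1/2}).
$$
If $0<\eta\le1$, we choose $s=\eta^{2/3}$. The cases $\eta=0$ and $\eta>1$ are immediate.
\end{proof}

\begin{rem}[On the meaning of the first estimate]
Let $u^\si_E$ be the displacement produced by the ellipsoid $E$. By \eqref{u-Phi} and Plancherel's theorem, Theorem \ref{thm:stability} gives
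$$
\nr u^\si-u^\si_E\nr_{L^2(\RR^3)}\le C\,|\si|\,\eta.
$$
So, if the strains are almost uniform inside the inclusion, the displacement is close to Eshelby's solution in the whole space.
\end{rem}

\begin{rem}[On the exponents]
The linear rate cannot be improved. Let $\Om_t$ be the image of the unit ball under $x\mapsto x+tX(x)$, where $X$ is smooth, compactly supported, and has normal component $x_1x_2x_3$ on $\Sp^2$. Pulling \eqref{eshelby1} back by this map changes its coefficients and its datum by $O(t)$, so $\eta=O(t)$ by the energy estimate. The volume and the moments of order one and two change by $O(t^2)$, and hence so does $E$. On the other hand, $\int_{\Om_t}x_1x_2x_3\,dx=c_0\,t+O(t^2)$ with $c_0>0$. Therefore $\nr\chi-\chi_E\nr_{\dot H^{-1}}$ is bounded below by a positive multiple of $|t|$, for small $t$. We do not claim that the exponent $2/3$ is optimal.
\end{rem}

\end{document}
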